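# A double commutator on the bar resolution and the Batalin–Vilkovisky structure of Calabi–Yau algebras

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve courte du théorème de Ginzburg sur la structure BV des algèbres de Calabi–Yau, sous la forme explicite due à Lambre. L'identité de Tamarkin–Tsygan, habituellement admise, y est démontrée au moyen d'un double commutateur sur la résolution bar.

**Summary.** We give a short proof of Ginzburg's theorem on the BV structure of Calabi–Yau algebras, in the explicit form due to Lambre. The Tamarkin–Tsygan identity, which is usually quoted, is proved here by taking one double commutator on the bar resolution. Neither the Lie derivative nor the Cartan homotopy formula is needed.

**AMS classification:** 16E40, 16E65, 18G10.

## Introduction.

The Hochschild cohomology of a Calabi–Yau algebra is a Batalin–Vilkovisky algebra (BV algebra for short). This theorem of V. Ginzburg was put in the following form by T. Lambre.

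**Theorem** ([Gi, 3.4.3], [La, 5.2]). *Let $A$ be a Calabi–Yau algebra of dimension $d$, with fundamental class $c\in H_d(A,A)$. The map $c\cap-:H^*(A,A)\to H_{d-*}(A,A)$ is bijective. If $D$ is its inverse and $B$ is Connes' boundary, then $\Delta=(-1)^dDBD^{-1}$ has square zero and*

$$\{\alpha,\beta\}=\Delta(\alpha\cup\beta)-(-1)^p\alpha\cup\Delta(\beta)-\Delta(\alpha)\cup\beta\tag{BV}$$

*for all $\alpha\in H^p(A,A)$ and $\beta\in H^q(A,A)$.*

Here $\{\alpha,\beta\}=(-1)^{p+1}[\alpha,\beta]$, where $[\ ,\ ]$ is Gerstenhaber's bracket. This sign, which agrees with [M2], is not displayed in [La]. The remark at the end of the text shows that it is necessary.

For $z\in H_r(A,A)$, put $\iota_\alpha(z)=(-1)^{rp}z\cap\alpha$, and write $[\ ,\ ]_{gr}$ for the graded commutator. The theorem is a formal consequence (Theorem 1.3) of two facts, both proved below.

**Theorem 3.2.** *For every algebra $A$, the following identity holds on $H_*(A,A)$:*

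$$[[B,\iota_\alpha]_{gr},\iota_\beta]_{gr}=\iota_{\{\alpha,\beta\}}.\tag{TT}$$

**Theorem 5.2.** *If $A$ has Van den Bergh duality, with dualizing module $\mathcal D$ and fundamental class $c\in H_d(A,\mathcal D)$, then $c\cap-:H^p(A,M)\to H_{d-p}(A,\mathcal D\otimes_AM)$ is bijective for every bimodule $M$ and every integer $p$.*

Most of the difficulty lies in (TT), which goes back to [D-G-T] and is taken as known in [La] and [M1]. The algebraic proofs that we know first define a Lie derivative $L_f$ on chains. They then verify two explicit homotopies: one between $[B,\iota_f]_{gr}$ and $\pm L_f$ ([R], [Gz]), the other between $[L_f,\iota_g]_{gr}$ and $\pm\iota_{[f,g]}$. These computations are carried out, in wider settings, in [K-K2] and [F-K]. Another route goes through actions of operads ([T-T], [I]).

Our proof needs neither $L_f$ nor these two homotopies. Let $P$ be the bar resolution, $\varepsilon$ its augmentation and $\delta$ its diagonal. We start from the elementary homotopy $h:P\otimes_AP\to P$ between $\varepsilon\otimes1$ and $1\otimes\varepsilon$, and use the following dictionary.

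| Hochschild theory | Bar resolution |
|---|---|
| contraction by a cocycle $f$ | either lift, $\lambda_f=(f\otimes1)\delta$ or $\rho_f=(1\otimes f)\delta$ |
| Connes' boundary | $\delta$, then the flip of the two factors, then $h$ |
| Gerstenhaber's product $f\circ g$ | $fh(1\otimes g\otimes1)(\delta\otimes1)\delta$ |

Lift one cocycle on the left and the other on the right. The left side of (TT) then comes from a double commutator $\Phi$ of $h$ with $\lambda_f$ and $\rho_g$. One commutator kills $\varepsilon\otimes1$ and the other kills $1\otimes\varepsilon$, so $\Phi$ is a chain map. A chain map between resolutions acts as a contraction, and here the class of that contraction is read off at once: it is the bracket.

To our knowledge this argument is new, but the entries of the dictionary are not. The description of $B$ by a homotopy and a flip is due to D. Kaledin [Ka] and was developed by Y. Volkov [Vo]. The formula for $f\circ g$ is due to C. Negron and S. Witherspoon [N-W]. Playing left against right is the Eckmann–Hilton argument for the commutativity of cup products (see [SA]).

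For the other two steps we claim only an economical presentation. Theorem 1.3 is [La, 1.6], and its proof is the evaluation on $c$ used in [Gi] and [M1]. Theorem 5.2 is [La, 4.2]; see also [K-K1] and [T-V, 5.5]. Like [VdB], we dualize a finite resolution. The cap product is then a map between two projective resolutions of $\mathcal D$, so no effaceable functors, direct limits or dimension shifting are needed.

The sections are the following.

1. BV structures from calculi with duality.
2. Hochschild operations on the bar resolution.
3. A proof of the Tamarkin–Tsygan identity.
4. The fundamental class of an algebra of type FP.
5. Van den Bergh duality as a cap product.
6. A proof of Ginzburg's theorem.

## 1. BV structures from calculi with duality.

We work over a field $k$ of any characteristic.

**Definition 1.1.** *A Gerstenhaber algebra is a graded commutative algebra $(H^*=\bigoplus_{p\ge0}H^p,\cup)$ with a graded Lie bracket $[\ ,\ ]$ of degree $-1$, such that $[\alpha,-]$ is a derivation of degree $p-1$ for $\alpha\in H^p$. We put $\{\alpha,\beta\}=(-1)^{p+1}[\alpha,\beta]$. It is a BV algebra with generator $\Delta:H^*\to H^{*-1}$ if $\Delta^2=0$ and (BV) holds.*

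**Definition 1.2.** *A Tamarkin–Tsygan calculus consists of a Gerstenhaber algebra $H^*$, a graded vector space $H_*$, bilinear maps $\cap:H_r\times H^p\to H_{r-p}$, and a linear map $\kappa:H_*\to H_{*+1}$. The operators $\iota_\alpha(z)=(-1)^{rp}z\cap\alpha$ are required to satisfy*

$$\iota_\alpha\iota_\beta=\iota_{\alpha\cup\beta},\qquad\kappa^2=0,\qquad[[\kappa,\iota_\alpha]_{gr},\iota_\beta]_{gr}=\iota_{\{\alpha,\beta\}}.$$

*It is a calculus with duality, of fundamental class $c\in H_d$, if $c\cap-:H^p\to H_{d-p}$ is bijective for every integer $p$.*

**Theorem 1.3.** *In a calculus with duality, put $D=(c\cap-)^{-1}$. Then $H^*$ is a BV algebra with generator $\Delta=(-1)^dD\kappa D^{-1}$.*

*Proof.* Define a bijection $e:H^*\to H_{d-*}$ by $e(\alpha)=\iota_\alpha c=(-1)^{dp}c\cap\alpha$. Then $e\Delta=\kappa e$, so $\Delta^2=0$. Also $\iota_\alpha e(\beta)=e(\alpha\cup\beta)$, and $\kappa c=0$ because $H_{d+1}\cong H^{-1}=0$. Evaluating the last identity of 1.2 on $c$ and applying $e^{-1}$ gives

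$$\{\alpha,\beta\}=\Delta(\alpha\cup\beta)-(-1)^p\alpha\cup\Delta(\beta)-(-1)^{(p-1)q}\beta\cup\Delta(\alpha).$$

By graded commutativity this is (BV). ∎

This proof uses nothing about $\{\ ,\ \}$ except the identity in 1.2. It therefore applies to any normalization of the bracket, including that of [La, 1.2].

## 2. Hochschild operations on the bar resolution.

Let $A$ be an associative unital $k$-algebra and $A^e=A\otimes_kA^{op}$. From now on, $\otimes$ means $\otimes_A$ and $\operatorname{Hom}$ means bimodule maps. A bimodule $X$ is a left $A^e$-module by $(a\otimes_ka')x=axa'$, and a right one by $x(a\otimes_ka')=a'xa$. We put $X_\natural=X/[A,X]$, so that $(X\otimes Y)_\natural=X\otimes_{A^e}Y$.

We follow the Koszul rule $(U\otimes V)(x\otimes y)=(-1)^{|V||x|}Ux\otimes Vy$. The differential of a complex of bimodules is written $b'$. For a homogeneous map $U$ we put $\partial U=b'U-(-1)^{|U|}Ub'$, and we call $U$ a *chain map*, whatever its degree, if $\partial U=0$.

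We shall use the comparison theorem of homological algebra in the following form.

**(C)** *If $X$ is a complex of projective bimodules that vanishes in negative degrees, then $\operatorname{Hom}(X,-)$ preserves quasi-isomorphisms. In particular, a quasi-isomorphism between two such complexes is a homotopy equivalence.*

*The bar resolution.*

Let $\bar A=A/k$. The normalized bar resolution $P$ has terms $P_n=A\otimes_k\bar A^{\otimes_kn}\otimes_kA$, and differential

$$b'[a_1|\cdots|a_n]=a_1[a_2|\cdots|a_n]+\sum_{i=1}^{n-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_n]+(-1)^n[a_1|\cdots|a_{n-1}]a_n.$$

The augmentation $\varepsilon:P\to A$, given by $a[\,]a'\mapsto aa'$, is a homotopy equivalence of right $A$-modules. Hence $\varepsilon\otimes1:P\otimes X\to X$ is a quasi-isomorphism for every complex of bimodules $X$. The diagonal

$$\delta[a_1|\cdots|a_n]=\sum_{i=0}^n[a_1|\cdots|a_i]\otimes[a_{i+1}|\cdots|a_n]$$

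is a chain map $P\to P\otimes P$. It is coassociative with counit $\varepsilon$, and we put $\delta^{(2)}=(\delta\otimes1)\delta=(1\otimes\delta)\delta$.

The complex $\operatorname{Hom}(P,M)$ computes $H^*(A,M)$. The complex $(N\otimes P)_\natural$, whose differential is the Hochschild boundary $b$, computes $H_*(A,N)$. In particular $P_\natural$ computes $H_*(A,A)$.

Define a bimodule map $h:P\otimes P\to P$ of degree $1$ by

$$h(xa\otimes y)=(-1)^i[a_1|\cdots|a_i|a|a'_1|\cdots|a'_j],\qquad x=[a_1|\cdots|a_i],\quad y=[a'_1|\cdots|a'_j].$$

**Lemma 2.1.** *We have $\varepsilon h=0$, $h\delta=0$ and $\partial h=\varepsilon\otimes1-1\otimes\varepsilon$.*

*Proof.* The image of $h$ lies in positive degrees, so $\varepsilon h=0$. Each term of $h\delta$ has a $1$ between bars, so $h\delta=0$.

Now expand $b'h(xa\otimes y)$. Its first $i+1$ terms cancel $h(b'(xa)\otimes y)$ if $i>0$, and reduce to $ay$ if $i=0$. Its last $j+1$ terms cancel $(-1)^ih(x\otimes b'(ay))$ if $j>0$, and reduce to $-xa$ if $j=0$. What remains of $(b'h+hb')(xa\otimes y)$ is $(\varepsilon\otimes1-1\otimes\varepsilon)(xa\otimes y)$. ∎

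*Cup and cap products.*

For a $p$-cochain $f:P\to M$, put

$$\lambda_f=(f\otimes1)\delta:P\to M\otimes P,\qquad\rho_f=(1\otimes f)\delta:P\to P\otimes M.$$

Then $\partial\lambda_f=\lambda_{\partial f}$ and $\partial\rho_f=\rho_{\partial f}$. If $M=A$, both are endomorphisms of $P$, and $\varepsilon\lambda_f=\varepsilon\rho_f=f$.

With the same signs as in [La], the cup product is $f\cup g=(f\otimes g)\delta$. The cap product of a chain $z\in(N\otimes P_r)_\natural$ with $f$ is

$$z\cap f=(-1)^{rp}(1\otimes\lambda_f)_\natural(z)\in(N\otimes M\otimes P_{r-p})_\natural.$$

Thus, if $f:P\to A$ is a cocycle of class $\alpha$, then $(\lambda_f)_\natural$ induces $\iota_\alpha$.

*The Gerstenhaber bracket.*

For cochains $f,g:P\to A$ of degrees $p$ and $q$, one sets

$$(f\circ g)[a_1|\cdots|a_{p+q-1}]=\sum_{i=0}^{p-1}(-1)^{i(q-1)}f\big[a_1|\cdots|a_i\,|\,g[a_{i+1}|\cdots|a_{i+q}]\,|\cdots|a_{p+q-1}\big]$$

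and $[f,g]=f\circ g-(-1)^{(p-1)(q-1)}g\circ f$. With $\cup$ and this bracket, $H^*(A,A)$ is a Gerstenhaber algebra [Ge].

Both $(\rho_g\otimes1)\delta$ and $(1\otimes\lambda_g)\delta$ equal $(1\otimes g\otimes1)\delta^{(2)}$. Moving $g$ past $i$ letters gives the sign $(-1)^{iq}$, and $h$ contributes $(-1)^i$. Hence

$$f\circ g=fh(\rho_g\otimes1)\delta=fh(1\otimes\lambda_g)\delta.\tag{1}$$

*Connes' boundary.*

On $P_\natural$, Connes' boundary is

$$B(a_0[a_1|\cdots|a_r])=\sum_{j=0}^r(-1)^{jr}[a_j|\cdots|a_r|a_0|\cdots|a_{j-1}].$$

It satisfies $B^2=0$ and $bB+Bb=0$ ([Lo, 2.1]).

The flip $\tau(x\otimes y)=(-1)^{|x||y|}y\otimes x$ is a well-defined involutive chain map of $(P\otimes P)_\natural$. It satisfies $\tau(V\otimes1)_\natural=(1\otimes V)_\natural\tau$ for every homogeneous $V:P\to P$. For a homogeneous map $U:P\otimes P\to P$, put

$$\widehat U=U_\natural\,\tau\,\delta_\natural:P_\natural\to P_\natural.$$

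**Lemma 2.2.** *We have $B=\widehat h$.*

*Proof.* For $1\le j\le r+1$, the map $h_\natural\tau$ sends the term $a_0[a_1|\cdots|a_{j-1}]\otimes[a_j|\cdots|a_r]$ of the diagonal to $[a_j|\cdots|a_r|a_0|\cdots|a_{j-1}]$, with the sign

$$(-1)^{(j-1)(r-j+1)}(-1)^{r-j+1}=(-1)^{jr}.$$

The term $j=r+1$ is the term $j=0$ of $B$. ∎

## 3. A proof of the Tamarkin–Tsygan identity.

In this section $A$ is an arbitrary algebra.

**Lemma 3.1.**

*a) If $V:P\to P$ is a chain map, then $V_\natural$ induces on $H_*(A,A)$ the contraction by the class of $\varepsilon V$.*

*b) If $U:P\otimes P\to P$ is a chain map, then $\widehat U$ induces the contraction by the class of $\varepsilon U\delta$.*

*Proof.* a) The chain maps $V$ and $\lambda_{\varepsilon V}$ have the same composite with $\varepsilon$. By (C), they are homotopic.

b) The terms of $P\otimes P$ are free bimodules, so $\varepsilon\otimes1:P\otimes P\to P$ is a homotopy equivalence by (C). Moreover

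$$(\varepsilon\otimes1)_\natural\,\tau\,\delta_\natural=(1\otimes\varepsilon)_\natural\,\delta_\natural=\mathrm{id}=(\varepsilon\otimes1)_\natural\,\delta_\natural.$$

Hence $\tau\delta_\natural$ and $\delta_\natural$ agree on homology, and so do $\widehat U$ and $(U\delta)_\natural$. Apply a) to $U\delta$. ∎

**Theorem 3.2.** *For $\alpha\in H^p(A,A)$ and $\beta\in H^q(A,A)$, we have $[[B,\iota_\alpha]_{gr},\iota_\beta]_{gr}=\iota_{\{\alpha,\beta\}}$ on $H_*(A,A)$.*

*Proof.* Represent $\alpha$ and $\beta$ by cocycles $f$ and $g$, and put $\lambda=\lambda_f$ and $\rho=\rho_g$. By 3.1 a), $\lambda_\natural$ induces $\iota_\alpha$ and $\rho_\natural$ induces $\iota_\beta$. Coassociativity gives

$$\delta\lambda=(\lambda\otimes1)\delta,\qquad\delta\rho=(1\otimes\rho)\delta,\qquad\lambda\rho=(f\otimes1\otimes g)\delta^{(2)}=(-1)^{pq}\rho\lambda.\tag{2}$$

Define two commutator operations on homogeneous maps $U:P\otimes P\to P$:

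$$F(U)=U(1\otimes\lambda)-(-1)^{p|U|}\lambda U,\qquad G(U)=U(\rho\otimes1)-(-1)^{q|U|}\rho U.$$

Put $\Phi=GF(h)$.

*First step: $\widehat\Phi$ induces the left side of (TT).* Applying the flip to the first two relations of (2) gives

$$\tau\delta_\natural\lambda_\natural=(1\otimes\lambda)_\natural\tau\delta_\natural,\qquad\tau\delta_\natural\rho_\natural=(\rho\otimes1)_\natural\tau\delta_\natural.$$

Therefore $\widehat{F(U)}=[\widehat U,\lambda_\natural]_{gr}$ and $\widehat{G(U)}=[\widehat U,\rho_\natural]_{gr}$. By 2.2,

$$\widehat\Phi=[[B,\lambda_\natural]_{gr},\rho_\natural]_{gr}.$$

*Second step: $\Phi$ is a chain map.* Since $\lambda$ and $\rho$ are chain maps, $F$ and $G$ commute with $\partial$. The maps $\lambda$ and $\rho$ commute in the graded sense by (2), and so do $1\otimes\lambda$ and $\rho\otimes1$; hence $GF=(-1)^{pq}FG$. Finally, $F(\varepsilon\otimes1)=0$ because $\lambda$ is left $A$-linear, and $G(1\otimes\varepsilon)=0$ because $\rho$ is right $A$-linear. By 2.1,

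$$\partial\Phi=GF(\varepsilon\otimes1)-(-1)^{pq}FG(1\otimes\varepsilon)=0.$$

*Third step: the class of $\Phi$ is the bracket.* Written out,

$$\Phi=h(1\otimes\lambda)(\rho\otimes1)-(-1)^p\lambda h(\rho\otimes1)-(-1)^{q(p+1)}\rho h(1\otimes\lambda)+(-1)^{q(p+1)+p}\rho\lambda h.$$

In $\varepsilon\Phi\delta$, the first term vanishes because $\varepsilon h=0$, and the last because $h\delta=0$. Since $\varepsilon\lambda=f$ and $\varepsilon\rho=g$, formula (1) identifies the other two:

$$\varepsilon\Phi\delta=-(-1)^pf\circ g-(-1)^{q(p+1)}g\circ f=(-1)^{p+1}[f,g].$$

By 3.1 b), $\widehat\Phi$ induces $\iota_{\{\alpha,\beta\}}$. ∎

**Corollary 3.3.** *The spaces $H^*(A,A)$ and $H_*(A,A)$, with the cap product and $\kappa=B$, form a Tamarkin–Tsygan calculus.*

*Proof.* Only $\iota_\alpha\iota_\beta=\iota_{\alpha\cup\beta}$ remains to be checked. It follows from 3.1 a), since $\varepsilon\lambda_f\rho_g=(f\otimes g)\delta=f\cup g$. ∎

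## 4. The fundamental class of an algebra of type FP.

**Definition 4.1.** *The algebra $A$ is of type FP if it has a finite resolution by finitely generated projective bimodules. Its dimension is then $d=\operatorname{pdim}_{A^e}A$. We put $\mathcal D=H^d(A,A^e)$, a bimodule through right multiplication in $A^e$.*

Truncating at the $d$-th syzygy, we may fix such a resolution $Q$ with $Q_i=0$ for $i>d$. By (C), it is homotopy equivalent to $P$. Put $Q^\vee=\operatorname{Hom}(Q,A^e)$. Then $\mathcal D$ is the cokernel of $Q_{d-1}^\vee\to Q_d^\vee$.

**Proposition 4.2.** *Let $A$ be of type FP and of dimension $d$, and let $N$ be a bimodule. Identify $H_0(A,N\otimes A^e)$ with $N\otimes_{A^e}A^e=N$. Then $z\mapsto z\cap-$ is a bijection $H_d(A,N)\to\operatorname{Hom}(\mathcal D,N)$.*

*Proof.* In these degrees, the cap product is $(-1)^d$ times the evaluation $(n\otimes x,f)\mapsto n\cdot f(x)$. Evaluation is compatible with maps of resolutions, so we may compute it on $Q$. Since each $Q_i$ is finitely generated and projective, evaluation identifies $N\otimes_{A^e}Q_i$ with $\operatorname{Hom}(Q_i^\vee,N)$. It therefore identifies $H_d(A,N)$ with

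$$\ker\big(\operatorname{Hom}(Q_d^\vee,N)\to\operatorname{Hom}(Q_{d-1}^\vee,N)\big)=\operatorname{Hom}(\mathcal D,N).\qquad∎$$

**Definition 4.3.** *The fundamental class of $A$ is the element $c\in H_d(A,\mathcal D)$ that corresponds to $\mathrm{id}_{\mathcal D}$ under 4.2.*

## 5. Van den Bergh duality as a cap product.

**Definition 5.1.** *An algebra $A$ of type FP and of dimension $d$ has Van den Bergh duality if $H^i(A,A^e)=0$ for $i\ne d$ and the bimodule $\mathcal D$ is invertible.*

**Theorem 5.2.** *Let $A$ have Van den Bergh duality, with fundamental class $c$. For every bimodule $M$ and every integer $p$, the map*

$$c\cap-:H^p(A,M)\to H_{d-p}(A,\mathcal D\otimes M)$$

*is bijective.*

*Proof.* Two projective resolutions of $\mathcal D$ are at hand. The first is $Q^\vee$, with $Q_i^\vee$ placed in degree $d-i$; it is a resolution by the vanishing hypothesis. The second is $Y=P\otimes\mathcal D$, with augmentation $\varepsilon\otimes1$. Its terms $A\otimes_k\bar A^{\otimes_kn}\otimes_k\mathcal D$ are projective bimodules, because the invertible bimodule $\mathcal D$ is projective as a right $A$-module.

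Naturally in $M$, we have

$$\operatorname{Hom}(Q,M)=Q^\vee\otimes_{A^e}M,\qquad(\mathcal D\otimes M\otimes P)_\natural=Y\otimes_{A^e}M,$$

the second by cyclic permutation of the factors. Choose a cycle $z$ representing $c$ and a map of resolutions $u:P\to Q$. Define

$$\theta_M:Q^\vee\otimes_{A^e}M\to Y\otimes_{A^e}M,\qquad f\mapsto(1\otimes\lambda_{fu})_\natural(z).$$

Since $bz=0$, this is a chain map, and it induces $(-1)^{dp}\,c\cap-$ on $H^p(A,M)$. It is natural in $M$. Applying naturality to the maps $A^e\to M$, $a\mapsto am$, shows that $\theta_{A^e}$ is right $A^e$-linear and that $\theta_M=\theta_{A^e}\otimes_{A^e}1_M$.

By the definition of $c$, the map of projective resolutions $\theta_{A^e}:Q^\vee\to Y$ induces $\pm\mathrm{id}_{\mathcal D}$. By (C) it is a homotopy equivalence, and hence so is $\theta_M$. ∎

## 6. A proof of Ginzburg's theorem.

**Definition 6.1.** *An algebra $A$ is Calabi–Yau of dimension $d$ if it has Van den Bergh duality in dimension $d$ and $\mathcal D\cong A$ as a bimodule.*

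We fix any such isomorphism and use it to regard $c$ as an element of $H_d(A,A)$.

**Theorem 6.2** (Ginzburg, Lambre). *Let $A$ be a Calabi–Yau algebra of dimension $d$. Then $c\cap-:H^*(A,A)\to H_{d-*}(A,A)$ has an inverse $D$, and the Gerstenhaber algebra $H^*(A,A)$ is a BV algebra with generator $\Delta=(-1)^dDBD^{-1}$.*

*Proof.* By 3.3, the triple $(H^*(A,A),H_*(A,A),B)$ is a calculus. By 5.2 with $M=A$, it is a calculus with duality, of fundamental class $c$. Apply 1.3. ∎

**Remark.** For $\alpha\in H^1$ and $\beta\in H^0$, the right side of (BV) does not change when $\alpha$ and $\beta$ are exchanged. On the other hand, for the Calabi–Yau algebra $k[x]$ we have $[\frac{d}{dx},x]=1$ and $[x,\frac{d}{dx}]=-1$. So, outside characteristic $2$, no operator $\Delta$ satisfies (BV) with the bracket $[\ ,\ ]$ of §2 in place of $\{\ ,\ \}$. The formulas of [La] must be read with the sign $(-1)^{p+1}$.
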